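\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\O{\Omega}
\def\R{\mathbb{R}}
\def\L{\mathcal{L}}
\def\G{\mathcal{G}}
\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\eps{\varepsilon}

\begin{document}

\title[Kernels and principal eigenfunctions]{On the exact class of kernels for which the non-integrability criterion yields a principal eigenfunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the existence of a positive principal eigenfunction for
$$\int_{\O}J\left(\frac{x-y}{g(y)}\right)\frac{\phi(y)}{g^n(y)}\,dy+a(x)\phi+\lambda\phi=0$$
in unbounded domains. Coville proved that one exists when $J$ has compact support and $1/(\sup a-a)$ is not locally integrable. For $\O=\R^n$, $n\ge2$, and $g\equiv1$, we determine all continuous integrable kernels, positive at the origin, for which this criterion is valid: they are those whose Laplace transform is finite on an open set and infinite elsewhere. On the line, under a mild regularity assumption, the criterion is valid exactly when this set is not compact. We also replace the non-integrability condition by a necessary and sufficient one. This last result holds in every unbounded domain, for compactly supported kernels and for kernels of Gaussian type.
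\end{abstract}

\maketitle

\section{Introduction and Main results}

Nonlocal dispersal of a population in a habitat $\O\subset\R^n$ is often modelled by the operator
$$\L u(x):=\int_\O K(x,y)u(y)\,dy,\qquad K(x,y):=J\left(\frac{x-y}{g(y)}\right)\frac1{g^n(y)}.$$
This paper concerns the positive solutions $\phi\in C(\O)$ of
\begin{equation}\label{ev}
\L\phi+(a(x)+\lambda)\phi=0\quad\text{in }\O.
\end{equation}
Our standing assumptions are
\begin{align*}
&\O\text{ is open, connected and unbounded},&(H1)\\
&J\in C(\R^n)\cap L^1(\R^n),\quad J\ge0,\quad J(0)>0,&(H2)\\
&g\text{ is measurable},\quad 0<\alpha\le g\le\beta,&(H3)\\
&a\in C(\bar\O)\cap L^\infty(\O).&(H4)
\end{align*}
As in \cite{Co1}, we set $\sigma:=\sup_\O a$ and
$$\lambda_p:=\sup\{\lambda\in\R\,|\,\exists\,\phi\in C(\O),\ \phi>0,\ \L\phi+(a+\lambda)\phi\le0\}.$$
In all the situations below $\L1$ is bounded, so $-\infty<\lambda_p\le-\sigma$. A \emph{principal eigenfunction} is a positive continuous solution of \eqref{ev} with $\lambda=\lambda_p$. Coville \cite[Theorem 1.1]{Co1} proved that one exists if $J$ has compact support and
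\begin{equation}\label{NI}
\frac1{\sigma-a}\notin L^1(\O\cap B_R)\quad\text{for some }R>0.
\end{equation}

In bounded domains the support of $J$ plays no role, and an eigenfunction in $C(\bar\O)$ exists if and only if $\lambda_p<-\sigma$; see \cite{CDM,Co2,LCW}. In unbounded domains the tail of $J$ is a real obstacle, as Berestycki, Coville and Vo pointed out \cite[Section 1]{BCV}. The closest positive result we know is due to Tong and Zhou \cite{TZ}. They treat one-dimensional operators with a non-vanishing drift whose kernel has a majorant with all exponential moments, extending the compactly supported case of \cite{CH}. For second order operators with a nonlocal term, \cite{ABR} works with kernels of locally compact support. In the other direction, an infinite nonnegative matrix may have no positive eigenvector \cite{HK,Th}, and there are abstract criteria going back to Harris, Veech and Pruitt \cite{Ha,Ve,Pr}. These do not say for which $J$ the criterion \eqref{NI} remains valid.

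We answer this question for convolution operators on $\R^n$. Let
$$\Lambda(\xi):=\int_{\R^n}J(z)e^{-\xi\cdot z}\,dz,\qquad \D:=\{\xi\in\R^n\,|\,\Lambda(\xi)<\infty\}.$$
The set $\D$ is convex and contains $0$.

\begin{theorem}[The admissible kernels]\label{th1}
Let $\O=\R^n$ with $n\ge2$, let $g\equiv1$, and let $J$ satisfy $(H2)$.
\begin{itemize}
\item[(i)] If $\D$ is open, a principal eigenfunction exists for every $a$ satisfying $(H4)$ and $\lambda_p<-\sigma$, in particular whenever \eqref{NI} holds.
\item[(ii)] If $\D$ is not open, there is a bounded Lipschitz function $a$, equal to $\sigma$ on a ball, for which no principal eigenfunction exists.
\end{itemize}
Hence \eqref{NI} is a sufficient condition if and only if $\D$ is open.
\end{theorem}

No symmetry, monotonicity or further regularity of $J$ is assumed. The criterion holds for Gaussian kernels and for $e^{-|z|}$. It fails for algebraic and stretched exponential tails. For $J(z)=e^{-|z|}(1+|z|)^{-p}$, the set $\D$ is the open or the closed unit ball, and the criterion holds exactly when $p\le\frac{n+1}2$.

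The next two results use the condition
$$J(z)\le C\int_{B_{R_0}(z)}J\quad\text{for all }z\in\R^n,\text{ for some }C,R_0>0.\eqno(H5)$$
It only excludes thin spikes. It is satisfied by compactly supported kernels and by kernels comparable to a radially nonincreasing function. On the line the answer is different, because one good end is enough.

\begin{theorem}\label{th2}
Let $\O=\R$, $g\equiv1$, and let $J$ satisfy $(H2)$ and $(H5)$. If $\D$ is not compact, the conclusion of Theorem \ref{th1}(i) holds. If $\D$ is compact, the conclusion of Theorem \ref{th1}(ii) holds, even without $(H5)$.
\end{theorem}

Our last result gives the optimal condition on $a$.

\begin{theorem}[Necessary and sufficient condition]\label{th3}
Assume $(H1)$--$(H4)$ and one of the following:
\begin{itemize}
\item[(A)] $J$ has compact support;
\item[(B)] $C^{-1}j(|z|)\le J(z)\le Cj(|z|)$, where $j>0$ is nonincreasing and $j(s+1)/j(s)\to0$ as $s\to\infty$;
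\item[(C)] $\O=\R^n$, $g\equiv1$, $(H5)$ holds, and either $\D$ is open, or $n=1$ and $\D$ is not compact.
\end{itemize}
Then \eqref{ev} has a positive continuous solution if and only if $\lambda\le\lambda_p$ and $a(x)+\lambda<0$ for all $x\in\O$. In particular, a principal eigenfunction exists unless $\lambda_p=-\sigma$ and $a$ attains the value $\sigma$ in $\O$.
\end{theorem}

Since \eqref{NI} forces $\lambda_p<-\sigma$ (Lemma \ref{lemNI}), case (A) contains the existence statement of \cite[Theorem 1.1]{Co1} in unbounded domains. Case (B) covers $e^{-|z|^p}$, $p>1$, for every $\O$ and $g$. We do not classify the kernels when $\O\ne\R^n$ or $g$ is not constant.

Most of the work lies in Theorem \ref{th1}(ii). When $\D$ is not open, $\Lambda$ may still be unbounded on $\D$, and then $J*u=Mu$ has exponential solutions for every large $M$. All of them must be destroyed without creating new ones. We do this with sparse clusters of potential wells. Each cluster starts near a direction in which the Green function decays subexponentially, and then turns towards a prescribed direction. This is where the connectedness of the sphere is used.

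Section \ref{s2} collects the preliminary estimates. The existence results are proved in Section \ref{s3} and the counterexamples are built in Section \ref{s4}.

\section{Preliminaries}\label{s2}

\subsection{Local estimates}
Fix a ball $\omega\subset\O$, and $c_0,r_0>0$ such that $K(x,y)\ge c_0$ for $|x-y|<4r_0$. The next two lemmas adapt arguments of \cite{Co1,Co3}.

\begin{lemma}\label{lemloc}
For all $M,R>0$ there is $C$ such that every measurable $u:\O\to[0,\infty]$ with $\L u\le Mu$ satisfies
$$\int_{\O\cap B_R}u\le C\int_\omega u,\qquad \int_\omega u\le C\inf_{\O\cap B_R}\L u.$$
\end{lemma}

\begin{proof}
For $x\in\O$ let $I(x):=\int_{\O\cap B_{r_0}(x)}u$. If $|x-x'|<2r_0$, then $Mu\ge\L u\ge c_0I(x')$ on $\O\cap B_{r_0}(x)$. Hence $I(x')\le C(x)I(x)$, and $I(x_\omega)\le C\int_\omega u$ at the centre $x_\omega$ of $\omega$. Any two points of $\O$ are joined by a finite chain of such steps. It remains to cover $\O\cap B_R$ and $\omega$ by finitely many balls of radius $r_0$ centred in $\O$.
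\end{proof}

\begin{lemma}\label{lemNI}
If $\lambda\le\lambda_p$, then $(-\lambda-a)^{-1}\in L^1(\O\cap B_R)$ for all $R$. In particular \eqref{NI} implies $\lambda_p<-\sigma$.
\end{lemma}

\begin{proof}
Let $E:=\O\cap B_{r_0}(x)$ with $x\in\O$. For $\lambda<\lambda_p$, a test function $\phi$ satisfies $c_0\int_E\phi\le(-\lambda-a)\phi$ on $E$. Therefore $c_0\int_E(-\lambda-a)^{-1}\le1$. Monotone convergence gives the same bound for $\lambda=\lambda_p$.
\end{proof}

\subsection{The homogeneous problem}\label{s22}
Here $\O=\R^n$ and $g\equiv1$. Thus $\L u=J*u$, and the adjoint is $\L^*u=\check J*u$, where $\check f(z):=f(-z)$. Fix $M>\Lambda(0)$ and set
$$\D_M:=\{\Lambda\le M\},\qquad \H_M:=\{\Lambda=M\},\qquad d(y):=\max_{\xi\in\D_M}\xi\cdot y.$$
The convex set $\D_M$ contains $0$. It is closed by Fatou's lemma and bounded because $J(0)>0$. So $d$ is nonnegative, sublinear and Lipschitz. We shall use the following classical result.

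\begin{theorem}[Choquet--Deny \cite{CD,De}]\label{thCD}
If $h\ge0$ is locally integrable and $J*h=Mh$, then $h(x)=\int_{\H_M}e^{\xi\cdot x}\,d\nu(\xi)$ a.e.\ for some nonnegative measure $\nu$.
\end{theorem}

Let $\chi$ be smooth and even, with $0<\chi\le\chi(0)=1$ in $B_1$ and $\chi=0$ elsewhere. Define
$$\G:=\sum_{t\ge0}M^{-t-1}\L^t,\qquad\G^*:=\sum_{t\ge0}M^{-t-1}(\L^*)^t,\qquad\Gamma:=\G^*\chi.$$
The function $\Gamma$ is smooth, positive and integrable, and tends to $0$ at infinity. Also $M\Gamma-\L^*\Gamma=\chi$ and $\check\Gamma=\G\chi$.

We record two facts. First, let $f_1,f_2$ be bounded with compact support, with $f_2\ge0$ continuous and nonzero. As $J(0)>0$, we have $|f_1|\le C\L^tf_2$ and $|f_1|\le C(\L^*)^tf_2$ for large $t$. Since $\G^*\L^*\le M\G^*$, it follows that
\begin{equation}\label{smooth}
\G^*|f_1|\le C\G^*f_2,\qquad |f_1|*u\le Cf_2*u\quad\text{whenever }u\ge0,\ \L u\le Mu.
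\end{equation}
Second,
\begin{equation}\label{comp}
\psi\ge0,\quad\L\psi\le M\psi,\quad\psi\ge c\check\Gamma\text{ in }B_1\quad\Longrightarrow\quad\psi\ge c\check\Gamma\text{ in }\R^n.
\end{equation}
Indeed, $w:=(c\check\Gamma-\psi)_+$ is bounded and $Mw\le\L w$, so $w=0$ because $M>\int J$.

Part (iii) of the next lemma is a form of the classical subadditive description of the decay of a Green function; compare \cite{Ze}.

\begin{lemma}\label{lemG}
\begin{itemize}
\item[(i)] If $u\ge0$ is locally integrable, $\L u\le Mu$ and $U:=\chi*u$, then $U(x+y)\le CU(x)/\Gamma(y)$, with $C$ independent of $u$.
\item[(ii)] $\Gamma(x)\Gamma(y)\le C\Gamma(x+y)$. In particular $\Gamma(x+y)\le C_R\Gamma(x)$ for $|y|\le R$.
\item[(iii)] $\Gamma\le Ce^{-d}$, and $\log\Gamma(y)=-d(y)+o(|y|)$ as $|y|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{smooth} with $f_1=\mathbf 1_{B_2}$ and $f_2=\chi$, we have $U\ge cU(x_1)$ on $B_1(x_1)$ for every $x_1$. Then \eqref{comp} gives $U(x)\ge cU(x_1)\Gamma(x_1-x)$ for all $x$, which is (i). The same argument, with $\L^*$ and $\Gamma$ in place of $\L$ and $U$, gives (ii).

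By (ii), $f:=-\log(\Gamma/C)$ is subadditive. It is bounded below and satisfies $|f(x)-f(y)|\le C(1+|x-y|)$. By Fekete's lemma, $\bar f(y):=\lim_{t\to\infty}f(ty)/t$ exists, is sublinear, and satisfies $\bar f\le f=\bar f+o(|y|)$. It remains to show that $\bar f=d$.

Let $\xi\in\D_M$ and $0<\tau<1$. Then $\Lambda(\tau\xi)<M$ by convexity. Since $\chi\le Ce^{-\tau\xi\cdot y}$, summing the series gives $\Gamma\le C_\tau e^{-\tau\xi\cdot y}$. Hence $\bar f\ge d$.

Conversely, suppose that $\xi\cdot y\le\bar f(y)$ for all $y$, so that $\Gamma\le Ce^{-\xi\cdot y}$. Let $J_R:=J\mathbf 1_{B_R}$, with Laplace transform $\Lambda_R$. The function $\check J_R^{*t}*\chi$ is at most $M^{t+1}\Gamma$ and vanishes outside $B_{Rt+1}$. Integrating it against $e^{\xi\cdot y}$ yields $\Lambda_R(\xi)^t\le CM^t(Rt+1)^n$. Letting $t\to\infty$ and then $R\to\infty$, we get $\xi\in\D_M$. Hence $\bar f\le d$.
\end{proof}

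\section{Construction of a principal eigenpair}\label{s3}

In this section we prove Theorem \ref{th3}, Theorem \ref{th1}(i) and the first half of Theorem \ref{th2}. The conditions in Theorem \ref{th3} are necessary, by the definition of $\lambda_p$ and because $\L\phi>0$. So let $\lambda\le\lambda_p$ be such that $b:=-\lambda-a>0$ in $\O$. We look for $\phi>0$ with $\L\phi=b\phi$. As in Martin boundary theory, we use Green functions whose pole goes to infinity.

\subsection{The approximation scheme}
Let $b_k:=b+1/k$ and $M:=\sup b+\int J+2$. By the definition of $\lambda_p$, there are positive $\phi_k\in C(\O)$ and $\tau_k<1$ such that
\begin{equation}\label{strict}
\L\phi_k\le\Big(b+\frac1{2k}\Big)\phi_k\le\tau_kb_k\phi_k.
\end{equation}
Choose nonzero $f_k\in C_c(\O)$, $f_k\ge0$, whose supports leave every bounded set. When $\O=\R^n$, take for $f_k$ a multiple of $\chi(\cdot-ke_1)$. The series
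$$u_k:=\sum_{t\ge0}(b_k^{-1}\L)^tf_k$$
is dominated by a multiple of $\phi_k$. Its sum satisfies $u_k=b_k^{-1}\L u_k+f_k$, and so $\L u_k\le Mu_k$. By Lemma \ref{lemloc} we may scale $f_k$ so that $\int_\omega u_k=1$. Then $(u_k)$ is bounded in $L^1(\O\cap B_R)$ for every $R$.

\begin{lemma}\label{lemT}
Suppose that, for every $R$,
\begin{equation}\label{T}
\lim_{\rho\to\infty}\ \sup_k\ \sup_{x\in\O\cap B_R}\int_{\O\setminus B_\rho}K(x,y)u_k(y)\,dy=0.
\end{equation}
Then $\L\phi=b\phi$ has a positive continuous solution.
\end{lemma}

\begin{proof}
By \eqref{T}, the continuity of $J$ and Lemma \ref{lemloc}, the functions $\L u_k$ are equicontinuous on each $\O\cap B_R$ and lie there between two positive constants. A subsequence converges, uniformly on these sets, to a continuous $\psi>0$. On $\O\cap B_R$ and for large $k$ we have $u_k=\L u_k/b_k\le C_R/b$, which is integrable by Lemma \ref{lemNI}. Thus $u_k\to\phi:=\psi/b$ in $L^1(\O\cap B_R)$. Using \eqref{T} again, $\L\phi=\lim\L u_k=b\phi$.
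\end{proof}

It remains to check \eqref{T} in each case.

\subsection{General domains}
In case (A), \eqref{T} is obvious. Assume (B) and fix $R$. Let $S$ be the compact set of limit points of $y/|y|$ as $|y|\to\infty$, $y\in\O$. For $v\in S$, the function $x\cdot v$ is unbounded above on $\O$. By compactness there are finitely many balls $\omega_i\subset\subset\O$ such that, for each $v\in S$, one of them lies in $\{x\cdot v>R+\beta+1\}$.

Hence for each $y\in\O$ with $|y|$ large there is $i$ such that $|x'-y|\le|x-y|-\beta$ for all $x'\in\omega_i$ and $x\in B_R$. As $g\le\beta$, (B) gives
$$K(x,y)\le\eps(\rho)\sum_i\int_{\omega_i}K(x',y)\,dx'\qquad\text{for }|x|<R,\ |y|\ge\rho,$$
with $\eps(\rho)\to0$. The integral in \eqref{T} is then at most $\eps(\rho)M\sum_i\int_{\omega_i}u_k\le C\eps(\rho)$.

\subsection{The whole space when $\D$ is open}
Let $U_k:=\chi*u_k$. By Lemma \ref{lemG}(i), $U_k\le C/\Gamma$. Since $\D_M$ is a compact subset of the open convex set $\D$, there are $\kappa>0$ and finitely many $\xi_i\in\D$ whose convex hull contains $\D_M+\bar B_\kappa$. By Lemma \ref{lemG}(iii), $1/\Gamma(y)\le Ce^{d(y)+\kappa|y|}\le C\sum_ie^{\xi_i\cdot y}$. Therefore
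\begin{equation}\label{int}
\int_{\R^n}\frac{J(-y)}{\Gamma(y)}\,dy<\infty.
\end{equation}
Together with Lemma \ref{lemG}(ii), this shows that \eqref{T} holds with $U_k$ in place of $u_k$.

If $(H5)$ holds, then Fubini's theorem and \eqref{smooth} give, for every measurable set $E$,
\begin{equation}\label{avg}
\int_EJ(x-y)u_k(y)\,dy\le C\int_{E+B_{R_0}}J(x-y)U_k(y)\,dy,
\end{equation}
and \eqref{T} follows.

In Theorem \ref{th1}(i) we do not have $(H5)$, but $b_0:=\inf b>0$. We show that $u_k\le CU_k$, which again gives \eqref{T}. Write $J=J_1+J_2$ with $J_1:=J\mathbf 1_{B_\rho}$. By \eqref{int} and Lemma \ref{lemG}(i), we can fix $\rho$, independent of $k$, so that
$$\int J_2\le\frac{b_0}2,\qquad J_2*U_k\le\frac{b_0}2U_k.$$
We have $J_1*u_k\le CU_k$ by \eqref{smooth}, and $f_k\le C\chi*f_k\le CU_k$. So every partial sum $s$ of the series defining $u_k$ satisfies
$$s\le b_k^{-1}\L s+f_k\le CU_k+b_0^{-1}J_2*s.$$
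Since $s$ is bounded, iterating this inequality yields $s\le2CU_k$. With Lemma \ref{lemNI}, this proves Theorem \ref{th1}(i).

\subsection{The line}
Let $n=1$, assume $(H5)$, and suppose that the interval $\D$ is not compact. After a reflection we may assume $\sup\D\notin\D$. Pick $\xi'\in\D$ with $\xi'>\max\D_M=d(1)$. By Lemma \ref{lemG}, $U_k(y)\le C/\Gamma(y)\le Ce^{\xi'y}$ for $y\ge-1-R_0$. By \eqref{avg}, the half-line $y>\rho$ gives a uniformly small contribution to \eqref{T}, and
\begin{equation}\label{right}
\int_{-1}^\infty J(x-y)u_k(y)\,dy\le Ce^{\xi'x}\le C_1\check\Gamma(x)\qquad\text{for }x<-1.
\end{equation}

To treat the other half-line, let $\bar u:=\liminf u_k$. By \eqref{avg}, $\L u_k\le C\L U_k\le CMU_k$, so $\bar u$ is finite. By Lemma \ref{lemloc} and Fatou's lemma, $\bar u$ is locally integrable, is locally bounded away from $0$, and satisfies $\L\bar u\le b\bar u$. By \eqref{comp}, $\psi:=C_2\bar u-\check\Gamma\ge0$ for some $C_2$. Moreover
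$$b_k\psi-\L\psi\ge(M-b_k)\check\Gamma\ge\check\Gamma\qquad\text{for }x<-1.$$
In view of \eqref{right}, the function $w:=(u_k-C_1\psi)_+\mathbf 1_{\{x<-1\}}$ satisfies $b_kw\le\L w$. It is dominated by a multiple of $\phi_k$, so $w=0$ by \eqref{strict}. Thus $u_k\le C\bar u$ for $x<-1$, uniformly in $k$.

Finally, $(H5)$ gives $\sup_{|x|\le R}J(x-y)\le C\int_{|x'|\le R+R_0}J(x'-y)\,dx'$. The right-hand side is integrable against $\bar u(y)\,dy$, since $\L\bar u\le M\bar u\in L^1_{loc}$. So \eqref{T} holds. This completes the proof of Theorem \ref{th3} and of the first half of Theorem \ref{th2}. \qed

\section{The counterexamples}\label{s4}

We now prove Theorem \ref{th1}(ii) and the second half of Theorem \ref{th2}. In both cases some $\xi_0\in\D$ is not interior to $\D$. Replacing $J$ by $Je^{-\xi_0\cdot z}$ and $\phi$ by $\phi e^{-\xi_0\cdot x}$ preserves $(H2)$, $\lambda_p$ and the equation, and it translates $\D$. So we may assume $\xi_0=0$. There is then a unit vector $v_*$ with $\xi\cdot v_*\le0$ on $\D$.

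Fix $M>\Lambda(0)$. If $n=1$, the convex function $\Lambda$ is bounded on the compact interval $\D$, and we take $M>\sup_\D\Lambda$, so that $\H_M=\emptyset$. With the notation of Section \ref{s22}, we have $d(v_*)=0$, and Lemma \ref{lemG}(iii) gives
\begin{equation}\label{zero}
\Gamma(y)e^{d(y)/2}\le C\,\Gamma(y)^{1/2}\to0\qquad\text{as }|y|\to\infty.
\end{equation}
Let $V:=\{v\in S^{n-1}\,|\,d(v)>0\}$ if $n\ge2$, and $V:=\emptyset$ if $n=1$. If $\xi\in\H_M$, then $2\xi\notin\D_M$, by convexity and because $\Lambda(0)<M$. Separating $2\xi$ from $\D_M$, we obtain:
\begin{equation}\label{sep}
\text{for every }\xi\in\H_M\text{ there is }v\in V\text{ with }\xi\cdot v>\tfrac12d(v).
\end{equation}

The building block of the potential is the following finite cluster.

\begin{lemma}\label{lemC}
Let $0<\eta<\frac12$ and $R\ge1$. If $V\ne\emptyset$, let $v\in V$. There are points $z_0,\dots,z_N$ outside $B_{R+2}$, at mutual distances larger than $2$, and weights $\theta_0,\dots,\theta_N>0$ with the following properties, where $\Theta_j:=\sum_{i\ge j}\theta_i$.
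\begin{itemize}
\item[(a)] $\sum_j\theta_je^{d(z_j)/2}\le\eta$.
\item[(b)] $\Gamma(z_0)\le\eta\theta_0$ and $\Theta_1\le\eta\theta_0$.
\item[(c)] $\Gamma(z_0-w)\le3\Gamma(z_0)e^{d(w)/2}$ for $|w|\le R$.
\item[(d)] If $V\neq\emptyset$, then $\theta_Ne^{\xi\cdot z_N}\ge1$ whenever $\xi\cdot v\ge\frac12d(v)+\eta$.
\item[(e)] If $x_0,\dots,x_N\ge0$ satisfy $\sum_jx_j\Gamma(z_j)\le\eta^{-1}$ and
$$x_j\,\theta_{j-1}\Gamma(z_j-z_{j-1})\le\eta^{-1}\Big(1+\Theta_j\sum_{i<j}x_i\Big)\qquad(1\le j\le N),$$
then $\sum_{j\ge1}x_j\Gamma(z_j)\le\eta$.
\end{itemize}
\end{lemma}

We call $z_0$ the \emph{root} of the cluster. The lemma is proved in Section \ref{s44}; we first derive the theorems from it.

\subsection{The potential}
Let $W_*:=\max(\chi/\Gamma)$. Since $M\Gamma>\chi$, we have $W_*<M$. Let $F_o:=\chi(\cdot/r_1)$. As $r_1\to0$, $\G^*F_o(0)\to1/M$. So we can fix $r_1\in(0,1)$ and $\eta_0\in(0,\frac12)$ with
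\begin{equation}\label{flat}
W_*\big(\G^*F_o(0)+\eta_0\|\Gamma\|_\infty\big)<1.
\end{equation}
If $V\ne\emptyset$, fix a sequence $(v^{(k)})$ in $V$ all of whose tails are dense in $V$.

We define by induction finite index sets $A_k$, with a point $w_i$ and a weight $\theta_i$ for each index $i$. Start from $A_0:=\{o\}$, $w_o:=0$, $\theta_o:=1$. Given $A_{k-1}$, set
$$E_k:=\sup_y\sum_{i\in A_{k-1}}\frac{\theta_i\Gamma(y-w_i)}{\Gamma(y)},\qquad \eta_k:=2^{-k}\min\Big\{\eta_0,\ \frac1{E_k},\ \min_{i\in A_{k-1}}\Gamma(w_i)\Big\}.$$
Here $E_k<\infty$ by Lemma \ref{lemG}(ii). Apply Lemma \ref{lemC} with $\eta=\eta_k$, $R=1+\max_{A_{k-1}}|w_i|$ and $v=v^{(k)}$. Index the resulting points and weights by a new set $S_k$, and put $A_k:=A_{k-1}\cup S_k$. By (a), and since $d\ge0$,
\begin{equation}\label{tail}
\sum_{i\ne o}\theta_ie^{d(w_i)/2}\le\eta_0,\qquad\sum_{i\notin A_k}\theta_i\le2^{-k}\min_{j\in A_k}\Gamma(w_j).
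\end{equation}

The balls $Q_i:=B_1(w_i)$ are disjoint. Let $F_i:=\theta_i\chi(\cdot-w_i)$ for $i\ne o$, and define
$$m_i:=\G^*F_i,\quad F:=\sum_iF_i,\quad m:=\sum_im_i,\quad W:=\min\Big\{W_*,\frac Fm\Big\},\quad a:=W-M.$$
From now on, constants do not depend on $i,j,k$. By \eqref{smooth} and Lemma \ref{lemG}(ii), we have $|\nabla m|\le Cm$ and
\begin{equation}\label{mi}
C^{-1}\theta_i\Gamma(w_j-w_i)\le m_i\le C\theta_i\Gamma(w_j-w_i)\quad\text{in }Q_j,\text{ for all }i,j.
\end{equation}
In particular $|\nabla F|+F\le Cm$, so $a$ is bounded and Lipschitz. By \eqref{flat}, $F/m>W_*$ near $0$, so $a=\sigma$ near $0$. For $i\ne o$ we have $F/m\le F_i/m_i\le W_*$ in $Q_i$, hence $Wm=F_i$ there. Consequently $b:=-a\ge M-W_*>0$ satisfies
\begin{equation}\label{adj}
bm-\L^*m=F-Wm=:Z,
\end{equation}
where $Z\ge0$ vanishes outside $Q_o$ and is positive near $0$.

\subsection{The principal eigenvalue is zero}
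Let $s$ be a partial sum of $u:=\sum_{t\ge0}(b^{-1}\L)^t\chi$. It is bounded and $bs-\L s\le b\chi$. Since $m$ is integrable, \eqref{adj} gives $\int Zs\le\int mb\chi$. Hence $u$ is integrable near $0$. As $\L u\le bu$, Lemma \ref{lemloc} shows that $u$ is positive and locally integrable. Let $\phi$ be a mollification of $u$ at scale $\eps$. Since $b$ is Lipschitz, $\L\phi\le(b+C\eps)\phi$ everywhere. Thus $\lambda_p\ge0$.

Suppose now that $\L\phi\le(b-\lambda)\phi$ for some continuous $\phi>0$ and some $\lambda>0$. Let $j$ be the index of the root of $S_k$. By \eqref{mi}, (b) and \eqref{tail},
$$m-m_j\le C\big(E_k\Gamma(w_j)+\eta_k\theta_j+\Gamma(w_j)\big)\le C2^{-k}m_j\quad\text{in }Q_j.$$
Since $\G\phi\le\phi/\lambda$, the integral $\int\phi m_j=\int F_j\,\G\phi$ is finite. Multiply the inequality for $\phi$ by $m_j$, integrate, and use $\L^*m_j=Mm_j-F_j$. This gives
$$\lambda\int\phi m_j\le\int\phi(F_j-Wm_j)\le\int_{Q_j}\phi W(m-m_j)\le C2^{-k}\int\phi m_j,$$
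which is false for large $k$. Hence $\lambda_p=0$.

\subsection{Non-existence of a positive solution}
Assume that $u>0$ is continuous and $\L u=bu$. Normalise it by $\int uF_o=1$. Then $Mu-\L u=Wu\ge0$, so $M^{-t}\L^tu$ decreases to some $h\ge0$, and
$$u=h+\G(Wu),\qquad\L h=Mh.$$
Set
$$x_j:=\int_{Q_j}Wu,\qquad\Phi_{ij}:=\int_{Q_j}Wu\,m_i,\qquad H_i:=\int hF_i,\qquad\Delta:=\int uZ>0.$$
By \eqref{mi}, $\Phi_{ij}$ is comparable to $x_j\theta_i\Gamma(w_j-w_i)$. We regard it as a flux from $j$ to $i$, and write $\Phi(A,B):=\sum_{i\in A,\,j\in B}\Phi_{ij}$. The decomposition of $u$ and the definition of $Z$ give
$$\int uF_i=H_i+\sum_j\Phi_{ij},\qquad\sum_l\Phi_{li}=\int uF_i-\Delta\mathbf 1_{\{i=o\}}.$$
All these sums are finite. Therefore, for every finite set $A$ of indices,
\begin{equation}\label{bal}
\sum_{i\in A}H_i+\Phi(A,A^c)=\Phi(A^c,A)+\Delta\mathbf 1_{\{o\in A\}}.
\end{equation}
From $\sum_j\Phi_{oj}\le1$ and \eqref{tail} we obtain
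\begin{equation}\label{sum}
\sum_jx_j\Gamma(w_j)\le C,\qquad\Phi(A_k^c,A_k)\le C\sum_{i\notin A_k}\theta_i\sum_{j\in A_k}x_j\le C2^{-k}.
\end{equation}

\smallskip\noindent\emph{Step 1: $h=0$.}
By \eqref{bal} and \eqref{sum}, $\sum_iH_i\le\Delta$ and $\Phi(A_k,A_k^c)\le C$. Let $\nu$ be the measure representing $h$ in Theorem \ref{thCD}. Since $\chi$ is even, $\int\chi e^{\xi\cdot y}dy\ge\int\chi$, and so
$$\int_{\H_M}\sum_{i\ne o}\theta_ie^{\xi\cdot w_i}\,d\nu(\xi)<\infty.$$
On the other hand, let $\xi\in\H_M$. By \eqref{sep}, $\xi\cdot v^{(k)}\ge\frac12d(v^{(k)})+\eta_k$ for infinitely many $k$. By (d), the series under the integral diverges at $\xi$. Hence $\nu=0$, and all $H_i$ vanish.

\smallskip\noindent\emph{Step 2: the flux out of a cluster.}
Label the elements of $S_k$ by $0,\dots,N$ as in Lemma \ref{lemC}. Apply \eqref{bal} to $A=\{j,\dots,N\}$, where $j\ge1$. The outgoing flux $\Phi(A^c,A)$ is at least $C^{-1}x_j\theta_{j-1}\Gamma(z_j-z_{j-1})$. It equals the incoming flux, which is at most
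$$\Phi(A_{k-1}^c,A_{k-1})+\Phi(A_k,A_k^c)+C\Theta_j\sum_{0\le i<j}x_i\le C\Big(1+\Theta_j\sum_{0\le i<j}x_i\Big).$$
As $\eta_k\to0$, this and \eqref{sum} show that the hypotheses of (e) hold for large $k$. The points of $S_k$ other than the root therefore send to $A_{k-1}$ a flux of at most $CE_k\eta_k\le C2^{-k}$. By (c) and \eqref{tail}, the root sends at most
$$Cx_0\sum_{i\in A_{k-1}}\theta_i\Gamma(z_0-w_i)\le Cx_0\Gamma(z_0).$$
So, for large $k$,
$$\Phi(A_{k-1},S_k)\le C2^{-k}+C\sum_{j\in S_k}x_j\Gamma(w_j).$$

\smallskip\noindent\emph{Step 3: conclusion.}
By \eqref{bal} and Step 2,
$$\Delta\le\Phi(A_k,A_k^c)\le\sum_{l>k}\Phi(A_{l-1},S_l)\le C2^{-k}+C\sum_{j\notin A_k}x_j\Gamma(w_j).$$
By \eqref{sum} the right-hand side tends to $0$, which contradicts $\Delta>0$. Thus there is no principal eigenfunction. \qed

\subsection{Proof of Lemma \ref{lemC}}\label{s44}
Let $L\ge1$ be a Lipschitz constant of $d$, and set
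$$\delta:=\frac1R,\qquad\kappa:=\frac\delta{2L}\le\frac12,\qquad\|y\|:=\frac12d(y)+\delta|y|.$$
The function $\|\cdot\|$ is sublinear, but not necessarily even.

\smallskip\noindent\emph{Step 1: the parameters.}
If $V=\emptyset$, put $v_0:=v_*$ and $P:=0$. Otherwise $n\ge2$, and there is a path on the sphere from $v$ to $v_*$. Stop it shortly before the first zero of $d$, at a point $v_0$ with $d(v_0)<\delta/4$. Along the stopped path $d\ge d_*$ for some $d_*>0$. Choose on it points $v_0,\dots,v_P=v$, with $P\ge1$ and $L|v_i-v_{i-1}|\le\kappa d_*/4$, and fix $T>4L/d_*\ge4$.

By Lemma \ref{lemG}(iii), we can fix $\ell>2$ so large that
\begin{equation}\label{ell}
\eps:=e^{-\delta\ell/2}\le\frac{\eta^2}4,\qquad\Gamma(y)e^{d(y)+\delta\ell}\ge\frac{12}\eta\quad\text{for }|y|=\ell.
\end{equation}
Finally let $p_0:=rv_0$ and $p_i:=T^irv_i$ for $1\le i\le P$. The parameter $r$ will be large, and all asymptotic notation refers to $r\to\infty$.

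\smallskip\noindent\emph{Step 2: the root.}
We use a penalisation, as in Ekeland's variational principle \cite{Ek}. Let $z_0$ be a maximum point on $\R^n$ of $y\mapsto\Gamma(y)e^{-\|p_0-y\|}$. Comparing with $y=p_0$ and using Lemma \ref{lemG}(iii), we get
\begin{equation}\label{root}
d(z_0)+\|p_0-z_0\|\le d(p_0)+o(r).
\end{equation}
Since $d(p_0)<\delta r/4$, this yields $|p_0-z_0|\le r/2$ for large $r$. Comparing with $y=z_0-w$ gives $\Gamma(z_0-w)\le\Gamma(z_0)e^{\|w\|}$, which implies (c). Comparing with points of the segment $[z_0,p_0]$ gives
\begin{equation}\label{seg}
\Gamma(y)\le\Gamma(z_0)e^{-\|y-z_0\|}\qquad\text{for }y\in[z_0,p_0].
\end{equation}

\smallskip\noindent\emph{Step 3: the points and the weights.}
Write $p_0-z_0=|p_0-z_0|\zeta$ with $|\zeta|=1$. Let $s:=\lfloor|p_0-z_0|/\ell\rfloor$, $N:=s+P$ and $q:=\eps^{-1}e^{\ell d(\zeta)/2}$. Define
\begin{align*}
z_j&:=z_0+j\ell\zeta,&\theta_j&:=\frac\eta4\,e^{-d(z_0)/2}q^{-j}&&(0\le j\le s),\\
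z_{s+i}&:=p_i,&\theta_{s+i}&:=\frac\eta{2P}\,e^{-d(p_i)/2}&&(1\le i\le P).
\end{align*}
For large $r$ these points lie outside $B_{R+2}$ and are more than $2$ apart, and (d) holds. For $j\le s$ we have $\theta_je^{d(z_j)/2}\le\frac\eta4\eps^j$, and (a) follows. By \eqref{zero}, $\Gamma(z_0)/\theta_0\to0$.

By \eqref{root},
\begin{align*}
-\log\theta_s&\le\tfrac12d(z_0)+\|p_0-z_0\|-\tfrac\delta2|p_0-z_0|+O(1)\\
&\le d(p_0)-\tfrac12\big(d(z_0)+\delta|p_0-z_0|\big)+o(r).
\end{align*}
Moreover $d(p_0)\le d(z_0)+L|p_0-z_0|\le\frac L\delta(d(z_0)+\delta|p_0-z_0|)$. This proves the case $i=0$ of
\begin{equation}\label{slack}
\theta_{s+i}\ge e^{-(1-\kappa)d(p_i)-o(r)}\qquad(0\le i\le P).
\end{equation}
The other cases hold because $\kappa\le\frac12$.

Let $1\le i\le P$. For $j<s+i$ we have $|z_j|\le2T^{i-1}r$, so $\Gamma(z_j)$ and $\theta_j$ are both at least $e^{-2LT^{i-1}r-o(r)}$. On the other hand, $\Theta_{s+i}\le e^{-d_*T^ir/2}$. By the choice of $T$, for large $r$,
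\begin{equation}\label{far}
\Theta_{s+i}\le\min\Big\{\Gamma(z_j),\frac\eta2\theta_j\Big\}\qquad\text{for all }j<s+i.
\end{equation}
Since $1/q\le\eps\le\eta^2/4$, we deduce (b), and also that $\Theta_j\le3\theta_j$ for $j\le s$.

\smallskip\noindent\emph{Step 4: proof of \textup{(e)} along the segment.}
Let $\gamma:=\Gamma(\ell\zeta)$ and $Y:=(\eta\Gamma(z_0))^{-1}$, so that $x_0\le Y$. By \eqref{ell}, $\gamma q^2\ge12/\eta$. We claim that $x_j\le Yq^j$ for $j\le s$. If this holds for all indices below $j$, then $\sum_{i<j}x_i\le2Yq^{j-1}$, and the hypothesis of (e) gives
$$x_j\le\frac1{\eta\gamma}\Big(\frac{q^{j-1}}{\theta_0}+6Yq^{j-2}\Big)=Yq^j\Big(\frac{\Gamma(z_0)}{\gamma q\theta_0}+\frac6{\eta\gamma q^2}\Big).$$
The last bracket is at most $1$ for large $r$, because $\Gamma(z_0)/\theta_0\to0$ and $\gamma q\ge\min_{|y|=\ell}\Gamma(y)$. This proves the claim. By \eqref{seg}, $\Gamma(z_j)\le\Gamma(z_0)(\eps/q)^j$. Hence
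$$\sum_{j=1}^sx_j\Gamma(z_j)\le\frac1\eta\sum_{j\ge1}\eps^j\le\frac\eta2.$$

\smallskip\noindent\emph{Step 5: proof of \textup{(e)} at the remaining points.}
Let $j=s+i$ with $1\le i\le P$. By \eqref{far}, $\Theta_j\sum_{l<j}x_l\le\eta^{-1}$, so
\begin{equation}\label{last}
x_j\Gamma(z_j)\le\frac2{\eta^2}\,\frac{\Gamma(z_j)}{\theta_{j-1}\Gamma(z_j-z_{j-1})}.
\end{equation}
Write $p_i-p_{i-1}=(T^i-T^{i-1})rv_i+T^{i-1}r(v_i-v_{i-1})$. By sublinearity,
$$d(p_i-p_{i-1})\le d(p_i)-T^{i-1}r\big(d(v_{i-1})-2L|v_i-v_{i-1}|\big)\le d(p_i)-\Big(1-\frac\kappa2\Big)d(p_{i-1}).$$
Also $|z_{j-1}-p_{i-1}|\le\ell$. By Lemma \ref{lemG}(iii) and \eqref{slack}, the right-hand side of \eqref{last} is therefore at most $e^{-\kappa d(p_{i-1})/2+o(r)}$, which tends to $0$. As $P$ is fixed, these terms add up to at most $\eta/2$ for large $r$. This proves (e), and completes the proofs of Theorems \ref{th1} and \ref{th2}. \qed

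\end{document}
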